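\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\RM}{\mathcal R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On the limit law of the nonlinearity of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The distance from a Boolean function on $\mathbb F_2^m$ to the polynomials of degree at most $r$ matters in two subjects. In coding theory it is the distance from a received word to a Reed--Muller code. In cryptography it is called the nonlinearity of order $r$, written $nl_r$, and it measures resistance to attacks by low-degree approximation.

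For $r=1$, Rodier \cite{ro1} found the almost sure order of magnitude of $2^{m-1}-nl_1$ for a random function. He later obtained the exact constant \cite{ro2}, and Litsyn and Shpunt \cite{ls} sharpened the concentration estimates. The leading term of $2^{m-1}-nl_r$ was then found by Dib \cite{di} for $r=2$ and by Schmidt \cite{sc} for every fixed $r$ (see \S\ref{known}).

This article determines the limit law itself, and allows the order to grow linearly with $m$. Put $q=2^m$ and $k=\sum_{i\le r}\binom mi$. We prove (Theorem \ref{main}) that for every $\alpha<1/2$, uniformly in $1\le r\le\alpha m$ and in $d$,
$$\P\big(nl_r(f)>d\big)=\exp\Big(-2^{k-q}\sum_{i\le d}\binom qi\Big)+o(1).$$
So the distance to the Reed--Muller code has asymptotically the same law as the distance to $2^k$ independent random words. Its fluctuations have order $\sqrt{q/k}$ and follow the Gumbel law, whereas the leading term locates it only to within $o(\sqrt{qk})$. The constant $1/2$ cannot be increased in Theorem \ref{main}. The orders $r=m/2-o(m)$ are left open (\S\ref{open}).

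The proof is a truncated second moment argument, based on two estimates for Reed--Muller codes. Proposition \ref{classes} splits the code into few classes, in each of which the bias of a word is explained by a set where all words of the class nearly agree. Proposition \ref{dual} bounds the number of words of the dual code up to a weight proportional to $k$. The closest earlier estimates are those of Kaufman, Lovett and Porat \cite{klp}, Ben-Eliezer, Hod and Lovett \cite{bhl}, Abbe, Shpilka and Wigderson \cite{asw}, Sberlo and Shpilka \cite{ss}, and Samorodnitsky \cite{sa}. We indicate below where their ideas are used. To pass from two moments to the limit law we perturb the function slightly, a device that comes from Liggett \cite{li} and from Biskup and Louidor \cite{bl}.

\section{Preliminaries}

\subsection{Boolean functions and Reed--Muller codes}

Let $V_m=\mathbb F_2^m$. We identify a Boolean function $P$ with $(-1)^P$, and write $\ip{f,u}=\sum_x f(x)u(x)$.

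\begin{defi}
The Reed--Muller code $\RM(r,m)$ is the multiplicative group of the functions $(-1)^P$ on $V_m$ with $\deg P\le r$. The weight of a word $u$ is the size of its support $\{u=-1\}$. Its bias is $\beta(u)=\ip{u,1}/q$.
\end{defi}

The code has dimension $k(r,m)=\sum_{i\le r}\binom mi$, rate $R(r,m)=2^{-m}k(r,m)$ and minimum weight $2^{m-r}$. We write $\RM$, $k$, $R$ when the parameters are $r,m$.

\subsection{Spectral amplitude and nonlinearity}

\begin{defi}
The spectral amplitude of order $r$ of $f:V_m\to\{\pm1\}$ is $S_r(f)=\max_{u\in\RM}\ip{f,u}$. The nonlinearity of order $r$ is the Hamming distance from $f$ to $\RM$, namely $nl_r(f)=(q-S_r(f))/2$.
\end{defi}

Thus $S_1(f)=\|\widehat f\|_\infty$, where $\widehat f$ is the Fourier transform. From now on $f$ is uniformly random.

\subsection{Known results}\label{known}

The main result of \cite{ro1} is that, almost surely,
$$\frac12\le\liminf_m\frac{S_1(f)}{\sqrt{q\log q}}\le\limsup_m\frac{S_1(f)}{\sqrt{q\log q}}\le\sqrt2 .$$
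Schmidt's theorem \cite{sc}, which extends \cite{ro2,di}, states that $S_r(f)\sim\sqrt{2qk\log2}$ almost surely for each fixed $r$.

For $r=1$ a Gumbel law can also be deduced from Gaussian approximation of maxima \cite{cck}, because the characters are orthogonal. For larger $r$ many pairs of words are strongly correlated. Moreover, the Gaussian centring is no longer correct once $k$ is much larger than $\sqrt q$.

\subsection{Conventions}\label{conv}

We fix $0<\alpha<1/2$ and let $m\to\infty$, with $1\le r=r(m)\le\alpha m$. Then $k\to\infty$ and $R\le e^{-2(1/2-\alpha)^2m}$. It is enough to prove the limit law along a subsequence of any given sequence of pairs $(r,m)$. We may therefore assume one of two cases:
\begin{itemize}
\item \emph{small order}: $r=o(m)$;
\item \emph{linear order}: $r\ge\alpha_0m$ for a fixed $\alpha_0>0$, on which constants may depend.
\end{itemize}

For $1\le s\le n$ we have
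\begin{equation}\label{pascal}
k(s,n)-k(s,n-1)=k(s-1,n-1)\le\frac sn\,k(s,n).
\end{equation}
Removing a variable never decreases the rate. By (\ref{pascal}), it multiplies $R(r,n)$ by at least $1/(\alpha+1/2)>1$ as long as $n\ge(\alpha+1/2)m$. Also $k(s,n)\le(1+n/s)k(s-1,n)$. Hence, for linear order, there are $c_1,C_1>0$ with
\begin{equation}\label{rate}
R(r-a,m-n)\ge2^{c_1n-C_1a}R\qquad(0\le a\le r/2,\ 0\le n\le m).
\end{equation}

Let $A$ be a subspace of $V_m$ of dimension $j$. Let $\RM_{A,i}$ be the subgroup of words of $\RM$ that have degree at most $i$ on every coset of $A$. In coordinates adapted to $A$, one sees that its codimension is the number of monomials of degree at most $r$ containing more than $i$ of $j$ given variables.

A point of a set $T$ is \emph{crowded} if its coset modulo $A$ contains another point of $T$. For uniformly random $A$, the mean number of crowded points is at most $2^j|T|^2/q$.

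We shall say \emph{by averaging} for the following use of Markov's inequality. Suppose that each member of a finite family has a nonnegative statistic whose mean over $A$ is at most $a$. Then, for some $A$, the statistic is at most $2a$ for at least half of the members.

\section{The rank of a set of points}

\begin{defi}
Let $W\subset V_n$. Its rank $\rk_sW$ is the dimension of the space of restrictions to $W$ of the polynomials of degree at most $s$. Its closure $\cl_sW$ is the set of common zeros of those polynomials of degree at most $s$ that vanish on $W$. The set $W$ is $s$-null if every polynomial of degree at most $s$ has sum $0$ on $W$ in $\mathbb F_2$.
\end{defi}

We have $\rk_s(\cl_sW)=\rk_sW\le|W|$. The $s$-null sets form a vector space under symmetric difference, which is the dual code of $\RM(s,n)$. A nonempty one has at least $2^{s+1}$ points, and each of its points lies in the closure of the others.

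\subsection{Lower bounds for the rank}

We use Wei's theorem (\cite{we}; see also \cite{bhl}): among the subsets of $V_n$ of a given size, the initial segment of the lexicographic order has the least rank. Put
$$\psi(w)=w+(1-2\alpha)\min(w,1-w)\qquad(0\le w\le1).$$
This function increases with slope at most $2$, and $\psi(w)>w$ for $0<w<1$.

\begin{lem}\label{rank}
\textup{(a)} If $W\subset V_n$, then $\rk_sW\ge|W|R(s,n)$.

\textup{(b)} If $|W|\ge2^{n'}$, then $\rk_sW\ge k(s,n')$.

\textup{(c)} If $W\subset V_m$ and $|W|\ge wq$, then $\rk_rW\ge k\psi(w)$.
\end{lem}

\begin{proof}
Take a set whose size and rank both equal $k(s,n)$. Its translates have the same property, and one of them meets $W$ in at least $|W|R(s,n)$ points. This gives (a). Part (b) follows from Wei's theorem.

For (c), we may assume that $W$ is an initial segment with $|W|=wq$. If $w\le1/2$, it lies in a hyperplane, so (a) and (\ref{pascal}) give $\rk_rW\ge wqR(r,m-1)\ge2(1-\alpha)wk$. If $w\ge1/2$, it contains a hyperplane. Applying (a) to the polynomials that vanish on this hyperplane gives
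\begin{align*}
\rk_rW&\ge k(r,m-1)+(2w-1)k(r-1,m-1)\\
&\ge k-2\alpha(1-w)k.\qedhere
\end{align*}
\end{proof}

\subsection{Counting null sets}

The second half of the next proof is an inequality of Samorodnitsky \cite{sa,hss}. The first half is related to the boosting by subspaces of Abbe and Sandon \cite{as}.

\begin{lem}\label{null}
Let $Y\subset V_n$ and $1\le b\le\min(s,n-1)$. Let $B$ contain each point of $Y$ independently with probability $p$. Suppose that
$$\P\big(x\in\cl_{s-b}(B\setminus\{x\})\big)\le1/2\qquad\text{for all }x\in Y.$$
Then every coset $\mathcal T\subset\mathbb F_2^Y$ of the space of $s$-null subsets of $Y$ satisfies
$$\log_2\sum_{T\in\mathcal T}(p/2)^{|T|}\le p|Y|\,2^{-2^b}.$$
\end{lem}

\begin{proof}
Fix $x\in Y$. For each affine subspace $U\ni x$ of codimension $b$, let $E_U$ be the event $x\in\cl_{s-b}(U\cap B\setminus\{x\})$. It has probability at most $1/2$. The indicator of $U$ has degree $b$, so $x\in\cl_s(B\setminus\{x\})$ implies every $E_U$.

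Finner's inequality \cite{fi} states that $\P(\bigcap E_U)\le\prod\P(E_U)^{1/d}$ when each of the underlying independent variables is involved in at most $d$ of the events. Each point $y\ne x$ lies in a proportion at most $2^{-b}$ of the subspaces $U$. Hence $\P(x\in\cl_s(B\setminus\{x\}))\le2^{-2^b}$. The dimension $\nu(B)$ of the space of $s$-null subsets of $B$ is at most the number of $x\in B$ with this property. Therefore
$$\E\nu(B)\le p|Y|2^{-2^b}.$$

For $z\in[0,1]^Y$ put $Z(z)=\sum_T\prod_{y\in T}z_y$, summed over the $s$-null subsets of $Y$. The summand has Fourier coefficients $\prod_y(1\pm z_y)\ge0$. By Poisson summation, the same sum over any coset is at most $Z(z)$. In particular, if $Z=Z_0+z_yZ_1$ as a function of one variable, then $0\le Z_1\le Z_0$: use the coset of $\{y\}$ with $z_y=0$. Concavity of $t\mapsto(1+t)^p$ on $[0,1]$ now gives
$$Z_0+(2^p-1)Z_1\le Z_0^{1-p}(Z_0+Z_1)^p.$$
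Start from $z_y=2^p-1\ge p/2$ for all $y$, and replace the variables one at a time by $1_B(y)$. No step decreases $\E\log_2Z$, and its final value is $\E\nu(B)$.
\end{proof}

\section{Study of the weights of $\RM(r,m)$}

\subsection{Words of low weight}

The next two lemmas are variants of the derivative method of \cite{klp,asw,ss}.

\begin{lem}\label{low}
There is a sequence $\delta_n\to0$, depending only on $\alpha$, such that the number $N_n$ of words of $\RM$ of weight at most $2^{-n}q$ satisfies $\log_2N_n\le r+\delta_n2^{-n}k$ for all $n\ge6$.
\end{lem}

\begin{proof}
If $n>r$, then $N_n=1$. Otherwise put $j=n-4$. By averaging, there is a subspace $A$ of dimension $j$ for which at least half of these words have at most $2^{-n-3}q$ crowded points in their support.

Let $u,u'$ be two such words with $uu'\in\RM_{A,j-2}$. On each coset of $A$ the weight of $uu'$ is $0$ or at least $4$. It is therefore at most twice the total number of crowded points of $u$ and $u'$ in that coset. So $uu'$ has weight at most $2^{-n-1}q$.

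The codimension of $\RM_{A,j-2}$ is at most $j\alpha^{j-1}k$. Hence $N_n\le2^{1+j\alpha^{j-1}k}N_{n+1}$, and
$$\log_2N_n\le r+k\sum_{j\ge n-4}j\alpha^{j-1}.$$
The last sum is $o(2^{-n})$ because $\alpha<1/2$.
\end{proof}

\subsection{Biased words}

\begin{lem}\label{small}
Assume small order and fix $\eta>0$. For large $m$ and all $\eps\in[k^{-2},1/2]$, at most $2^{(1-\eps^\eta)k}$ words have bias at least $\eps$.
\end{lem}

\begin{proof}
Fix $n\ge6$ with $1-\delta_n>2^{-\eta/2}$. Put $j=\lceil2\log_2(1/\eps)\rceil+n+2$. Then $j=o(m)$, since $\log k=o(m)$.

The mean of $u$ on a random affine subspace of dimension $j$ has expectation $\beta(u)$ and variance at most $2^{-j}$. By Chebyshev's inequality and averaging, there is a subspace $A$ of dimension $j$ such that at least half of the words in question have a positive sum on all but a proportion $2^{-n-1}$ of the cosets.

If two such words satisfy $uu'\in\RM_{A,0}\simeq\RM(r,m-j)$, then $uu'$ has relative weight at most $2^{-n}$. Put $k'=k(r,m-j)$. Lemma \ref{low}, applied in $m-j$ variables, bounds the number of words by $2^{1+k-k'+r+\delta_nk'}$. Here $r+1=o(k')$. By (\ref{pascal}),
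$$k'\ge\Big(1-\frac r{m-j}\Big)^jk\ge\eps^{\eta/2}k$$
for large $m$. Thus $(1-\delta_n)k'-r-1\ge2^{-\eta/2}k'\ge\eps^\eta k$.
\end{proof}

For linear order we need to know the structure of the biased words as well as their number. For $j\ge2$, the Gowers norm of a real function on $V_m$ is defined by
$$\|g\|_{U^j}^{2^j}=\E_{x,a_1,\dots,a_j}\prod_{\omega\in V_j}g(x+\omega\cdot a),\qquad\omega\cdot a=\sum_l\omega_la_l .$$
The Gowers--Cauchy--Schwarz inequality \cite{go} states that
$$\Big|\E\prod_\omega g_\omega(x+\omega\cdot a)\Big|\le\prod_\omega\|g_\omega\|_{U^j}.$$
The inverse theorem of Tao and Ziegler \cite{tz} states the following. For $\zeta>0$ there is $c(j,\zeta)>0$ such that, if $|g|\le2$ and $\|g\|_{U^j}>\zeta$, then $|\E_xg(x)e^{-2\pi iP(x)}|\ge c(j,\zeta)$ for some non-classical polynomial $P:V_m\to\mathbb R/\mathbb Z$ of degree less than $j$. We may take $P(0)=0$. There are $2^{O_j(m^j)}$ such polynomials, and each takes at most $2^j$ values \cite{tz}.

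Polynomial regularity was applied to Reed--Muller codes of fixed order by Bhowmick and Lovett \cite{bhl2}. It is useful for linear order because a subcode of small codimension has low rate on the cosets of a subspace of bounded dimension.

\begin{prop}\label{classes}
Assume linear order and fix $0<\eta<1$. For large $m$, the code $\RM$ has a partition into at most $2^{\eta k}$ classes with the following property. For each class $\mathcal U$ there is a set $W\subset V_m$, of size $wq$ say, such that

\textup{(i)} $|\beta(u)|\le w+\eta$ for all $u\in\mathcal U$;

\textup{(ii)} any two words of $\mathcal U$ differ in at most $\eta q$ points of $W$;

\textup{(iii)} $|\mathcal U|\le2^{(1-\psi(w)+3\eta)k}$.
\end{prop}

\begin{proof}
Choose $\zeta>0$ so small that $\zeta'=4\zeta/\eta^3$ is at most $1/2$ and has binary entropy at most $\eta/2$. Put $i=\lfloor(\alpha+1/2)j/2\rfloor$. By Chebyshev's inequality for the binomial and hypergeometric laws, we can fix $j$, independent of $m$, such that $R(i,j)\le\zeta^2$ and such that $\RM_{A,i}$ has codimension at most $\eta k/2$ whenever $\dim A=j$. We attach a function $h$ and a subspace $A$ to each word $u$.

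\emph{The function $h$.} Start with the trivial partition of $V_m$. Let $h$ be the conditional expectation of $u$ on the current partition, and put $g=(u-h)h$. If $\|g\|_{U^j}>\zeta$, refine the partition by the level sets of the polynomial $P$ given by the inverse theorem. The function $he^{-2\pi\sqrt{-1}P}$ is bounded by $1$ and is constant on the new cells. So the refinement increases $\E_xh^2$ by at least $c(j,\zeta)^2$.

After a bounded number of steps we have $\|g\|_{U^j}\le\zeta$. The final $h$ has boundedly many cells, and its values are fractions with denominator at most $q$. There are therefore $2^{O(m^j)}=2^{o(k)}$ possibilities for $h$.

\emph{The subspace $A$.} For each $v\in\RM(i,j)$, the Gowers--Cauchy--Schwarz inequality gives
$$\E_{x,a}\prod_\omega\big(1+\zeta v(\omega)g(x+\omega\cdot a)\big)\le(1+\zeta^2)^{2^j}.$$
Sum over $v$, take logarithms, and apply Jensen's inequality. Since $y\le\log(1+y)+y^2$ for $|y|\le1/2$, we obtain
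$$\E_{x,a}\max_{v\in\RM(i,j)}2^{-j}\sum_\omega v(\omega)g(x+\omega\cdot a)\le\frac{R(i,j)+\zeta^2+4\zeta^2}{\zeta}\le6\zeta .$$
The maximum is nonnegative, and $a_1,\dots,a_j$ are linearly independent with probability $1-o(1)$. So some independent choice spans a subspace $A$ with
\begin{equation}\label{unif}
\E_x\,g(x)v(x)\le7\zeta\qquad\text{for all }v\in\RM_{A,i}.
\end{equation}
There are at most $q^j=2^{o(k)}$ possibilities for $A$.

\emph{The classes.} Put two words in the same class if they have the same $h$ and $A$ and lie in the same coset of $\RM_{A,i}$. There are at most $2^{\eta k}$ classes. Take $W=\{|h|>\eta\}$. Then (i) holds because $\beta(u)=\E_xh$.

If $u$ and $u'=uv$ are in the same class, then
$$\E_xh^2=\E_xu'h=\E_xuvh=\E_xh^2v+\E_xgv .$$
By (\ref{unif}), $\E_xh^2(1-v)\le7\zeta$. Hence $v=-1$ at no more than $\zeta'\eta q$ points of $W$. This proves (ii).

Part (iii) is trivial if $w\le\eta$. Otherwise we argue as in \cite{bhl}. Put $\rho=\lceil k\psi(w-\eta)\rceil$. By Lemma \ref{rank}(c), we can remove from $W$ disjoint sets of size and rank $\rho$ until more than $\eta q$ points have been removed. Fix $u\in\mathcal U$. For each $u'\in\mathcal U$, the word $uu'$ has weight at most $\zeta'\rho$ on one of these sets. Therefore $|\mathcal U|\le q\,2^{\eta\rho/2}\,2^{k-\rho}$. Since $k\ge\rho\ge k(\psi(w)-2\eta)$, this gives (iii).
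\end{proof}

\subsection{Words of the dual code}

Let $N_\ell^\perp$ be the number of $r$-null subsets of $V_m$ of size $\ell$.

\begin{prop}\label{dual}
Assume linear order. There is $\eps_1>0$ such that, for large $m$,
$$N_\ell^\perp\le(4R)^{-\ell}\qquad(1\le\ell\le\eps_1k).$$
\end{prop}

\begin{proof}
We project a null set to a space with fewer variables, where the code has a higher rate. One part of the image will lie in a small closed set, and almost all the rest will have few lifts.

Put $D=k/\ell$. By the choice of $\eps_1$, we may assume that $D$ exceeds any given constant. Set
$$j=\lceil\sqrt{\log_2D}\,\rceil,\quad b=\lceil\log_2\log_2D\rceil,\quad\Delta=(\log_2D)^2,$$
$$p_1=\tfrac12R(r-b,m-j),\qquad p_2=\Delta^{-2}.$$
Then $2^j\le D\le2^{2^b}$. Since $D\le k$, we also have $j+b\le r/2$ and $2R\le1/\Delta$ for large $m$.

By averaging, there is a subspace $A$ of dimension $j$ for which at least half of the $r$-null sets $T$ of size $\ell$ have at most $2^{j+1}\ell^2/q\le\ell/\Delta$ crowded points. We count these sets. Choose coordinates $V_m=V_{m-j}\times V_j$ in which $A$ is the kernel of the first projection $\pi$. Below, $\cl$ denotes $\cl_{r-j-b}$ in $V_{m-j}$.

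\emph{Decomposition of $T$.} Let $T'$ be the image under $\pi$ of the uncrowded points of $T$. Choose $F\subset T'$ maximizing $|T'\cap\cl F|-\Delta|F|$. Comparison with the empty set gives $|F|\le\ell/\Delta$. Put $Y_0=T'\setminus\cl F$. Comparison with $F\cup B$ gives
$$|Y_0\cap\cl B|\le\Delta|B|\qquad\text{for all }B\subset Y_0 .$$
Let $B$ contain each point of $Y_0$ independently with probability $p_2$. Then $\sum_{x\in Y_0}\P(x\in\cl B)\le\ell/\Delta$. So the set
$$Y=\{x\in Y_0:\P(x\in\cl B)\le1/2\}$$
omits at most $2\ell/\Delta$ points of $Y_0$. By monotonicity of the closure, $Y$ satisfies the hypothesis of Lemma \ref{null} with $s=r-j$ and $p=p_2$.

Let $T_2$ be the part of $T$ above $Y$, let $T_1$ be the part above $(T'\cap\cl F)\setminus F$, and let $T_0$ be the rest. Write $\ell_i=|T_i|$. Then $\ell_0\le4\ell/\Delta$, $F\subset\pi(T_0)$, and $\pi$ is injective on $T_2$. We fix $\ell_0,\ell_1,\ell_2$ and count in four steps.

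\emph{Choice of $T_0$ and $F$.} The number of choices is at most
$$2^{\ell_0}\binom q{\ell_0}\le R^{-\ell_0}(eD\Delta)^{4\ell/\Delta}\le2^\ell R^{-\ell_0}.$$

\emph{Choice of $T_1$.} Put $n=\lceil\log_2D\rceil+2j$. Then $n\le m$ for large $m$, because $D\le Rq$. If $|\cl F|\ge2^{m-n}$, then Lemma \ref{rank}(b) and (\ref{rate}) give
$$|F|\ge2^{m-n}R(r-j-b,m-n)\ge\ell\,D^{c_1}2^{-2j-1-C_1(j+b)}>\ell,$$
which is impossible. So $T_1$ lies in the known set $\pi^{-1}(\cl F)$, of size at most $2^{m-n+j}\le2^{-j}\ell/R$. The number of choices is at most
$$(2^{-j}\ell/R)^{\ell_1}/\ell_1!\le e^\ell(2^{-j}/R)^{\ell_1}.$$

\emph{Choice of $Y$.} Since $T$ is $r$-null, $T_0\cup T_1$ determines the coset of $Y$ modulo the $r$-null subsets of $V_{m-j}$. Lemma \ref{null} applies to the whole of $V_{m-j}$ with $s=r$ and $p=p_1$. Indeed, translation invariance and Lemma \ref{rank}(a) give
$$\P(x\in\cl_{r-b}B)=\frac{\E|\cl_{r-b}B|}{2^{m-j}}\le\frac{p_1}{R(r-b,m-j)}=\frac12 .$$
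As $p_12^{m-j}2^{-2^b}\le k/D=\ell$, there are at most $2^\ell(2/p_1)^{\ell_2}$ choices.

\emph{Choice of $T_2$ above $Y$.} For each $z\in V_j$, the slice $\{y:(y,z)\in T\}$ is $(r-j)$-null, since the indicator of $z$ has degree $j$. So each slice of $T_2$ lies in a known coset of the $(r-j)$-null subsets of $Y$. The sizes of the $2^j$ slices add up to $\ell_2$. Applying Lemma \ref{null} to each slice bounds the number of choices by
$$(2/p_2)^{\ell_2}\big(2^{\ell/D}\big)^{2^j}\le2^\ell(2/p_2)^{\ell_2}.$$

Put $\gamma=\max(2^{-j},4R/(p_1p_2))$. By (\ref{rate}), $4R/(p_1p_2)\le8\Delta^22^{C_1b-c_1j}$. Hence $\gamma\to0$ as $D\to\infty$, uniformly in $m$. Since $\ell_1+\ell_2\ge\ell/2$, the four bounds give
$$R^\ell N_\ell^\perp\le2(\ell+1)^2(8e)^\ell\gamma^{\ell/2}\le4^{-\ell}$$
when $D$ is large enough.
\end{proof}

\subsection{Nearly balanced words}

\begin{prop}\label{bal}
For small or linear order, there is $\eps_0>0$ such that, uniformly for $0\le\lambda\le2R$,
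$$2^{-k}\sum_{u\in\RM,\ |\beta(u)|\le\eps_0}\ \prod_x\big(1+\lambda u(x)\big)\le1+o(1).$$
\end{prop}

\begin{proof}
\emph{Small order.} The product is at most $e^{\lambda q\beta(u)}$, so the words with $\beta(u)\le k^{-2}$ contribute at most $e^{2/k}$. The others fall into $O(\log k)$ ranges $\eps\le\beta(u)\le2\eps$ with $k^{-2}\le\eps\le\eps_0$. By Lemma \ref{small}, each range contributes at most
$$\exp(4k\eps-k\eps^{1/4}\log2)\le e^{-\sqrt k/2}$$
if $\eps_0$ is small enough.

\emph{Linear order.} Write $\lambda=2\mu/(1+\mu^2)$ with $0\le\mu\le\lambda$, and put
$$\Phi(u)=\prod_x(1+\mu u(x))=\sum_{T\subset V_m}\mu^{|T|}u^T,\qquad u^T=\prod_{x\in T}u(x).$$
Then $\prod_x(1+\lambda u(x))=(1+\mu^2)^{-q}\Phi(u)^2$. Let $\Phi_0$ be the sum of the terms with $|T|\le\eps_1k/2$, and take $\eps_0=\eps_1/12$. For complex $z$,
$$\Big|\prod_x(1+zu(x))\Big|\le\exp\big(q|z\beta(u)|+q|z|^2/2\big).$$
Cauchy's estimate on the circle $|z|=e\mu$ therefore gives, for $|\beta(u)|\le\eps_0$,
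$$|\Phi(u)-\Phi_0(u)|\le2\exp\big(-\eps_1k/2+2e\eps_0k+2e^2Rk\big)=o(1).$$

In the basis $(u^T)$, the function $\Phi_0^2$ has degree at most $\eps_1k$, and its coefficients are bounded by those of $\Phi^2$. The mean of $u^T$ over $\RM$ is $1$ if $T$ is $r$-null and $0$ otherwise. By Proposition \ref{dual},
$$(1+\mu^2)^{-q}\,2^{-k}\sum_{u\in\RM}\Phi_0(u)^2\le\sum_{\ell\le\eps_1k}N^\perp_\ell\lambda^\ell\le1+\sum_{\ell\ge2^{r+1}}2^{-\ell}=1+o(1).$$
The triangle inequality in $L^2$ completes the proof.
\end{proof}

\section{Study of $S_r(f)$}

Put $I(y)=\frac{1+y}2\log(1+y)+\frac{1-y}2\log(1-y)$. For large $m$, define $\tau\in(0,1)$ by
\begin{equation}\label{tau}
qI(\tau)=k\log2-\tfrac12\log(4\pi k\log2).
\end{equation}
Then
$$\tau^2\sim2R\log2\to0,\qquad\tau^2q\to\infty,\qquad e^{-qI(\tau)}\sim2^{-k}\tau\sqrt{2\pi q}.$$
Let $\tanh\theta=\tau$, so that $\theta=I'(\tau)\sim\tau$ and $I(\tau)=\theta\tau-\log\cosh\theta$. For $u\in\RM$ put
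$$\xi_u=\tau\big(\ip{f,u}-\tau q\big).$$

\subsection{Computation of expectations}

\begin{lem}\label{mom}
Let $g\ge0$ be Riemann integrable with compact support, and suppose that $J=\int g(y)e^{-y}dy>0$. Let $x\in\mathbb R$ and $0<\eps\le\min(\eps_0,1/2)$. Then
$$2^k\P(\xi_1>x)\to e^{-x},\qquad\E\sum_ug(\xi_u)\to J,$$
$$\E\sum_{|\beta(uu')|\le\eps}g(\xi_u)g(\xi_{u'})\le\frac{J^2}{\sqrt{1-\eps^2}}+o(1).$$
\end{lem}

\begin{proof}
By Stirling's formula, a sum of $n$ independent signs takes an admissible value $s=o(n)$ with probability $(1+o(1))\sqrt{2/(\pi n)}\,e^{-nI(s/n)}$. The variable $\xi_1$ lies on a grid of mesh $2\tau$. For bounded $y$ on this grid,
$$qI\big(\tau+y/(\tau q)\big)=qI(\tau)+y+o(1),$$
so $\P(\xi_1=y)\sim2^{-k}\,2\tau e^{-y}$ uniformly. For $y\ge0$, the ratio of consecutive probabilities is at most $e^{-2\tau}$. The first two assertions follow.

Now let $|\beta(u)|\le\eps$. The sums $\Sigma_\pm$ of $f$ over the sets $\{u=\pm1\}$ are independent and have $n_\pm=(1\pm\beta(u))q/2$ terms. The event $\xi_1=y$, $\xi_u=y'$ means
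$$\Sigma_+=\tau q+\frac{y+y'}{2\tau},\qquad\Sigma_-=\frac{y-y'}{2\tau}.$$
Use $I(z)\ge2\theta z-\log\cosh2\theta$ for the first sum and $I\ge0$ for the second. For bounded $y,y'$, the probability of this event is at most $1+o(1)$ times
$$\frac{4e^{-2qI(\tau)-y-y'}}{\pi q\sqrt{1-\eps^2}}\,\frac{(\cosh2\theta)^{n_+}}{(\cosh\theta)^{2q}}\sim\frac{8\tau^2\,2^{-2k}e^{-y-y'}}{\sqrt{1-\eps^2}}\prod_x\big(1+\tau^2u(x)\big).$$
The pairs $(y,y')$ lie on a translate of the lattice generated by $(2\tau,\pm2\tau)$, whose cell has area $8\tau^2$. Hence, uniformly in $u$,
$$\E g(\xi_1)g(\xi_u)\le(1+o(1))\frac{2^{-2k}J^2}{\sqrt{1-\eps^2}}\prod_x\big(1+\tau^2u(x)\big).$$
The pair $(\xi_u,\xi_{u'})$ has the law of $(\xi_1,\xi_{uu'})$, and $\tau^2\le2R$ for large $m$. So Proposition \ref{bal} gives the last assertion.
\end{proof}

\subsection{The best approximations are nearly orthogonal}

\begin{prop}\label{sep}
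Fix $L>0$ and $0<\eps\le1/2$, and put $\mathcal Z=\{u\in\RM:|\xi_u|\le L\}$. Call $u\in\mathcal Z$ bad if $|\beta(uu')|>\eps$ for some other $u'\in\mathcal Z$. The expected number of bad words tends to $0$.
\end{prop}

\begin{proof}
This expectation is $2^k\P(\mathcal B)$, where $\mathcal B$ is the event that the word $1$ is bad. Let $\P_\tau$ be the law under which the signs $f(x)$ are independent with mean $\tau$. When $|\xi_1|\le L$,
$$\frac{d\P}{d\P_\tau}=e^{-\theta\ip{f,1}}(\cosh\theta)^q=O(2^{-k}\sqrt k).$$
It is therefore enough to show that $\P_\tau(\mathcal B)=o(k^{-1/2})$.

Put $M=\sqrt{2qk\log2}\sim\tau q$. If $\varphi$ is real and $\ip{\varphi,\varphi}\le aq$, Hoeffding's inequality gives, for $b>0$,
\begin{equation}\label{hoef}
\P_\tau\big(\ip{f-\tau,\varphi}>M\sqrt{ab}\,\big)\le2^{-bk}.
\end{equation}
On the other hand, every $u\in\mathcal Z$ satisfies
\begin{equation}\label{need}
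\ip{f-\tau,u}=(1-\beta(u)+o(1))M.
\end{equation}
Fix $n_0\ge6$ such that $\delta_n\le1/6$ for $n\ge n_0$. We consider three kinds of words $u\ne1$ that could make $1$ bad.

\emph{Words with $\beta(u)<-\eps$.} Apply (\ref{hoef}) to all words, with $a=1$ and $b=1+\eps$. This excludes (\ref{need}) outside an event of probability at most $2^{-\eps k}$.

\emph{Words of weight $\omega q$ with $2^{-n-1}<\omega\le2^{-n}$ and $n_0\le n\le r$.} If $1$ and $u$ both lie in $\mathcal Z$, the sum of $f$ over the support of $u$ is at most $L/\tau$. By the exponential Markov inequality, this has probability at most
$$e^Le^{-\tau^2\omega q/2}\le e^L2^{-k2^{-n}/3}.$$
By Lemma \ref{low}, the total is at most $e^Lr\,2^{r-k2^{-r}/6}$. Since $k\ge(m/r)^r\ge\alpha^{-r}$, we have $r\le\log_2k$ and $k2^{-r}\ge k^c$ for some $c=c(\alpha)>0$. So the total is $o(k^{-1/2})$.

\emph{Words with $\eps\le\beta(u)\le1-2^{1-n_0}$.} For small order there are $2^{o(k)}$ such words, by Lemma \ref{small}. Then (\ref{hoef}), with $a=1$ and a small fixed $b$, excludes (\ref{need}) outside an event of probability exponentially small in $k$.

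For linear order, apply Proposition \ref{classes} and choose a word $u_0$ in each class. For $u$ in the class of $u_0$, write
$$u=u_01_W+(u-u_01_W).$$
Apply (\ref{hoef}) to the first term with $a=1$ and $b=2\eta$, once for each class. Apply it to the second term with $a=1-w+4\eta$ and $b=1-\psi(w)+5\eta$, once for each word. By (ii) and (iii), the exceptional events have total probability at most $2^{1-\eta k}$. Outside them, (i) shows that every word of bias $\beta\ge0$ satisfies
$$\ip{f-\tau,u}/M\le\sqrt{2\eta}+\sqrt{(1-\beta+5\eta)(1-\psi(\beta)+7\eta)}.$$
On the compact interval under consideration, $\sqrt{(1-\beta)(1-\psi(\beta))}<1-\beta$. So a sufficiently small $\eta$ excludes (\ref{need}).
\end{proof}

\subsection{Convergence in law}

\begin{thm}\label{main}
Fix $\alpha<1/2$. Let $f$ be a uniformly random Boolean function of $m$ variables, and define $\tau$ by \textup{(\ref{tau})}. As $m\to\infty$, uniformly in $1\le r\le\alpha m$ and $x\in\mathbb R$,
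\begin{equation}\label{gumbel}
\P\big(\tau(S_r(f)-\tau q)\le x\big)=e^{-e^{-x}}+o(1).
\end{equation}
Also, uniformly in $1\le r\le\alpha m$ and in the integer $d$,
\begin{equation}\label{ball}
\P\big(nl_r(f)>d\big)=\exp\Big(-2^{k-q}\sum_{i\le d}\binom qi\Big)+o(1).
\end{equation}
\end{thm}

\begin{proof}
Fix $x$, $t>0$ and $L>0$. Let $G,G'$ be independent normal variables with mean $-t$ and variance $2t$. Put $g_t(y)=\P(y+G>x)$. Then
$$\int g_t(y)e^{-y}dy=\E e^{G-x}=e^{-x},$$
$$\int g_t(y)^2e^{-y}dy=\E e^{\min(G,G')-x}\le\E e^{(G+G')/2-x}=e^{-x-t/2}.$$
Write $\kappa=e^{-x-t/2}$, $g=g_t1_{[-L,L]}$, $J=\int g(y)e^{-y}dy$ and $\Sigma=\sum_ug(\xi_u)$.

\emph{Concentration of $\Sigma$.} Let $\Sigma'$ be the same sum with the bad words omitted. By Proposition \ref{sep}, $\E(\Sigma-\Sigma')\to0$. By Lemma \ref{mom},
$$\E\Sigma'\to J,\qquad\E\Sigma'^2\le\kappa+\frac{J^2}{\sqrt{1-\eps^2}}+o(1).$$
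As $\eps$ can be arbitrarily small, $\limsup\E|\Sigma-J|\le\sqrt\kappa$. Moreover $|\prod_u(1-g(\xi_u))-e^{-\Sigma}|\le\sum_ug(\xi_u)^2$. Therefore
\begin{equation}\label{prod}
\limsup_m\Big|\E\prod_u(1-g(\xi_u))-e^{-J}\Big|\le\kappa+\sqrt\kappa .
\end{equation}

\emph{Perturbation of $f$.} Change each sign of $f$ independently with probability $\sigma=t/(2\tau^2q)$, which tends to $0$. The new function is again uniform. Let $\xi'_u$ be its variables. Given $f$, the increments $\xi'_u-\xi_u$ are sums of independent terms bounded by $2\tau\to0$. For $u,u'\in\mathcal Z$, their means and covariances are
$$-2\sigma\tau\ip{f,u}=-t+o(1)\qquad\text{and}\qquad2t(1-\sigma)\beta(uu').$$

We have $\E|\mathcal Z|=O(1)$. By Proposition \ref{sep}, the largest value of $|\beta(uu')|$ over distinct $u,u'\in\mathcal Z$ tends to $0$ in probability. Lindeberg's theorem shows that the increments of any bounded number of words of $\mathcal Z$, with mutual biases tending to $0$, converge jointly to independent copies of $G$. The distribution functions converge uniformly. Consequently
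$$\P(\xi'_u\le x\text{ for all }u\in\mathcal Z)=\E\prod_u(1-g(\xi_u))+o(1).$$
In the same way, the expected number of $u\in\mathcal Z$ with $\xi'_u>x$ tends to $J$. By Lemma \ref{mom}, the expected number of $u\notin\mathcal Z$ with $\xi'_u>x$ then tends to $e^{-x}-J$. Together with (\ref{prod}), this gives
$$\limsup_m\big|\P(\max_u\xi'_u\le x)-e^{-J}\big|\le e^{-x}-J+\kappa+\sqrt\kappa .$$
Let $L\to\infty$, so that $J\to e^{-x}$, and then let $t\to\infty$. This proves (\ref{gumbel}) for fixed $x$.

Uniformity in $x$ holds because the limit is a continuous distribution function. Uniformity in $r$ follows from \S\ref{conv}. Finally, $nl_r(f)>d$ means $S_r(f)\le q-2d-1$, and
$$2^{k-q}\sum_{i\le d}\binom qi=2^k\P\big(\ip{f,1}>q-2d-1\big).$$
By Lemma \ref{mom} and monotonicity, $\exp(-2^k\P(\xi_1>x))\to e^{-e^{-x}}$ uniformly in $x$. This gives (\ref{ball}).
\end{proof}

\begin{cor}
If $k=o(\sqrt q)$, and in particular if $r\ge1$ is fixed, then
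$$\frac{S_r(f)^2}{2q}-k\log2+\frac12\log(4\pi k\log2)$$
converges in law to the Gumbel distribution. For $r=1$ this reads
$$\P\Big(\|\widehat f\|_\infty^2\le q\big(2\log q-\log(\pi\log q)+2x\big)\Big)\to e^{-e^{-x}}.$$
\end{cor}

\begin{proof}
With $\xi=\max_u\xi_u$ we have $S_r^2/(2q)=q\tau^2/2+\xi+O(\xi^2/k)$. Also $qI(\tau)=q\tau^2/2+O(k^2/q)$.
\end{proof}

\subsection{Almost sure behaviour}

Let $f_m$ be uniformly random on $V_m$, with all the $f_m$ defined on one probability space. For example, they may be the restrictions of one function of infinitely many variables, as in \cite{ro1}.

\begin{cor}
Almost surely, for all large $m$ and simultaneously for all $1\le r\le\alpha m$,
$$|S_r(f_m)-\tau q|\le3\sqrt{q\log m}.$$
In particular $S_r(f_m)\sim\sqrt{2qk\log2}$ uniformly in these $r$.
\end{cor}

\begin{proof}
Changing one value of $f$ changes $S_r$ by at most $2$. McDiarmid's inequality \cite{mc} gives $\P(|S_r-\E S_r|\ge y)\le2e^{-y^2/(2q)}$. Comparison with Theorem \ref{main} shows that $\E S_r=\tau q+O(\sqrt q)$, uniformly in $r$. Take $y=\sqrt{6q\log m}$, sum over $r$ and $m$, and apply the Borel--Cantelli lemma.
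\end{proof}

\subsection{The remaining orders}\label{open}

For $r\ge m/2$ the rate is at least $1/2$, so $\tau$ stays away from $0$. The variable in (\ref{gumbel}) then lies on a grid of mesh $2\tau$ and cannot have a continuous limit law. Formula (\ref{ball}) also needs some restriction on $r$: for $r=m-2$ and $d=1$, its two sides tend to $1/2$ and $e^{-1/2}$.

It is natural to expect Theorem \ref{main} whenever the rate tends to $0$, that is, whenever $(m/2-r)/\sqrt m\to\infty$. We have not proved this. Propositions \ref{classes} and \ref{dual} both use a fixed gap between $r/m$ and $1/2$.

\end{document}
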